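\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\dT}{\mathbb T}
\newcommand{\dE}{\mathbb E}
\newcommand{\dP}{\mathbb P}
\newcommand{\dN}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}\ }

\title{Convergence of metadynamics without the adiabatic hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the longtime behaviour of the original metadynamics algorithm, with a constant deposition rate $\gamma$, for the overdamped Langevin dynamics on a compact manifold and a nonlinear collective variable. No adiabatic separation is assumed. For hills with finitely many Fourier modes, we prove exponential ergodicity for every $\gamma$, every potential and every dimension of the collective variable. For Gaussian hills and a one-dimensional collective variable, we prove that if $\gamma$ is small, the penalty remains close to minus the free energy in the longtime limit. In both cases we compute the systematic error of the time-averaged penalty to first order in $\gamma$, and we show that this order is sharp.
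\end{abstract}

\section*{Introduction}

This work is about the accuracy of metadynamics~\cite{LP02} when the collective variable is coupled to the other degrees of freedom.

Let $V$ be a potential on a configuration space $M$, and let $\xi$ be a collective variable with values in a torus. The free energy $F$ is defined, up to a constant, by
\begin{equation}\label{eq:FE}
e^{-F(z)}\,dz\ \propto\ \xi_\#\big(e^{-V(x)}\,dx\big).
\end{equation}
Metadynamics pushes a walker $X_t$ out of the wells of $F$ by depositing hills of shape $K$, at rate $\gamma>0$, at the visited values of $\xi$:
\begin{equation}\label{eq:orig}
dX_t=-\nabla(V+\Psi_t\circ\xi)(X_t)\,dt+\sqrt2\,dB_t,\qquad
\partial_t\Psi_t=\gamma\,K\big(\cdot-\xi(X_t)\big).
\end{equation}
The penalty $\Psi_t$ keeps fluctuating. One may let the deposition rate vanish, as in well-tempered metadynamics~\cite{BBP08,DPV14,FJLS18}. Or one may keep it constant and estimate $-F$ by the average
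\[
\overline\Psi_t=\frac1t\int_0^t\Psi_s\,ds .
\]
We are concerned with the second approach.

The existing theory covers the \emph{adiabatic} case, where $\xi(X_t)$ follows a closed Langevin equation with constant mobility. The process then has an explicit Gaussian invariant measure~\cite{BLP06,TTV12,BCG15}. When $K$ has finitely many Fourier modes, Bena\"im and Gauthier~\cite{BG17} used this measure to prove exponential ergodicity; see~\cite{Lor25} for sharper rates. Jourdain, Leli\`evre and Zitt~\cite{JLZ21} deduced that $\overline\Psi_t\to-F$, provided that $F$ is a combination of the same modes, and they asked what happens without this condition. They also showed, on a three-state model, that the estimator is biased in the absence of adiabatic separation. For Gaussian hills they observed numerically that the bias disappears as $\gamma\to0$. Rank-one interactions on the circle are studied in~\cite{GM19}, and the deterministic equation obtained by assuming instantaneous equilibrium is studied in~\cite{BR26a,BR26b}. Outside the adiabatic case there is no explicit invariant measure, and we know of no published result that even keeps $\Psi_t$ bounded in probability for~\eqref{eq:orig} with a general potential.

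We have two aims. The first one is stability, which is the subject of Section~\ref{sec:stab}. For band-limited hills, the process is exponentially ergodic for every $\gamma$, so that $\overline\Psi_t$ converges almost surely (Theorem~\ref{thm:band}). A particular case answers the question of~\cite{JLZ21}. For Gaussian hills, a one-dimensional collective variable and small $\gamma$, the penalty stays close to $-F$ in $H^1$, uniformly in large times (Theorem~\ref{thm:gauss}). The second aim is to compute the bias. In Section~\ref{sec:bias} we show that it equals $\gamma\Psi_1+o(\gamma)$ for an explicit function $\Psi_1$, which is nonzero in general (Theorem~\ref{thm:bias}). The proofs are in Section~\ref{sec:proofs}.

\section{Stability of metadynamics without adiabatic separation}\label{sec:stab}

\subsection{The model}

Let $M$ be a compact connected Riemannian manifold without boundary, let $V\in C^\infty(M)$, and let $\xi:M\to\dT^m$ be a smooth submersion with connected fibres. Here $\dT=\mathbb R/2\pi\mathbb Z$, and $dz$ is the uniform probability on $\dT^m$. The temperature is set to one by scaling. The free energy $F$ is smooth, and we normalize it by $\int F\,dz=0$. The hills are
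\[
K(z)=\sum_{k\in\mathbb Z^m\setminus\{0\}}a_k e^{ik\cdot z},\qquad a_k=a_{-k}\ge0 .
\]
Their mean has been removed, since it does not affect the walker. We consider two cases.
\begin{itemize}
\item[(B)] \emph{Band-limited hills}: $K$ is a nonzero trigonometric polynomial, and $m$ is arbitrary.
\item[(G)] \emph{Gaussian hills}: $m=1$ and $a_k=e^{-\sigma k^2}$ for some $\sigma>0$.
\end{itemize}
Let $\cE$ be the space of smooth real functions on $\dT^m$ with spectrum in $\{k\neq0:a_k>0\}$.

From now on, time is accelerated by the factor $1/\gamma$. This does not change the longtime behaviour of averages. With $Z_t=\xi(X_t)$, the dynamics reads
\begin{equation}\label{eq:dyn}
dX_t=-\gamma^{-1}\nabla(V+\Psi_t\circ\xi)(X_t)\,dt+\sqrt{2/\gamma}\,dB_t,\qquad \partial_t\Psi_t=K(\cdot-Z_t).
\end{equation}
The point $X_0$ is arbitrary. We take $\Psi_0=0$ in Theorems~\ref{thm:gauss} and~\ref{thm:bias}, and allow any $\Psi_0\in\cE$ elsewhere.

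Set $\Phi_t=F+\Psi_t$. Let $W=V-F\circ\xi$, shifted so that $\pi_0=e^{-W}dx$ is a probability measure. Then $\xi_\#\pi_0=dz$. For a function $\phi$ on $\dT^m$, define
\[
L_\phi=\Delta-\nabla(W+\phi\circ\xi)\cdot\nabla,\qquad \pi_\phi=e^{-\phi\circ\xi}\,\pi_0\Big/\!\int e^{-\phi}\,dz .
\]
At time $t$ the walker has generator $\gamma^{-1}L_{\Phi_t}$. We often write $f$ for $f\circ\xi$. Besides the $L^p(dz)$ norms $\|f\|_p$, we use
\[
\|f\|=\|\nabla f\|_2,\qquad \|f\|_A=\sum_k|\hat f(k)|,\qquad \|f\|_*=\sum_k(1+|k|^2)|\hat f(k)| .
\]
On $\cE$ we have $\|f\|_\infty\le\|f\|_A\le C\|f\|$ in both cases. Unless otherwise stated, the positive constants $c$ and $C$ depend only on $(M,V,\xi,K)$. Each mode moves at bounded speed:
\begin{equation}\label{eq:speed}
\partial_t\hat\Phi_t(k)=a_ke^{-ik\cdot Z_t},\qquad\text{so that}\qquad \|\partial_t\Phi_t\|_*\le C .
\end{equation}

\subsection{Longtime results}

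\begin{thm}[Band-limited hills]\label{thm:band}
Assume \textup{(B)} and let $\gamma>0$. The Markov process $(X_t,\Psi_t)$ on $M\times\cE$ has a unique invariant probability measure $\mu_\gamma$. There are $c_\gamma,C_\gamma>0$ such that, for every initial condition,
\[
\big\|\mathcal L(X_t,\Psi_t)-\mu_\gamma\big\|_{TV}\le C_\gamma\exp\big(C_\gamma\|\Psi_0\|^2-c_\gamma t\big).
\]
Moreover $\overline\Psi_t$ converges almost surely to $\mu_\gamma(\Psi)$, and $\sqrt t\,(\overline\Psi_t-\mu_\gamma(\Psi))$ converges in law to a centred Gaussian vector.
\end{thm}

For $M=\dT$ and $\xi(z)=z$, this is the model of~\cite[Section 1.1]{JLZ21}, without the condition imposed there on $F$.

\begin{thm}[Gaussian hills]\label{thm:gauss}
Assume \textup{(G)}. For all $q\ge1$ and $\epsilon>0$ there is $\gamma_0>0$ such that, for $\gamma\le\gamma_0$,
\[
\limsup_{t\to\infty}\ \dE\Big[\big(1+\|\Psi_t+F\|\big)^q\,\ind{\|\Psi_t+F\|>\epsilon}\Big]\le\gamma^2 .
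\]
\end{thm}

In particular the mean force $\Psi_t'$ has moments bounded uniformly in time. By~\eqref{eq:speed}, each nonconstant Fourier mode of the histogram of $Z$ is then of order $1/t$.

\subsection{A key tool: an energy inequality}

In the adiabatic case, the Gaussian invariant measure is built on the quadratic form $S=\frac12\sum_k|k|^2|\hat\Psi(k)|^2/a_k$, see~\cite{BLP06,BG17}. We use this form as a Lyapunov function. By~\eqref{eq:speed}, $dS/dt=-\Delta\Psi_t(Z_t)$. For a smooth positive probability density $\rho$ on $\dT^m$, set
\[
I(\rho)=\int\frac{|\nabla\rho|^2}{\rho},\qquad J(\rho,\phi)=I(\rho)+\int|\nabla\phi|^2\rho,\qquad I(\rho|\phi)=\int\frac{|\nabla\rho+\rho\nabla\phi|^2}{\rho}.
\]
Expanding the square and integrating by parts gives
\begin{equation}\label{eq:square}
-\int\Delta\phi\ \rho=\tfrac12I(\rho|\phi)-\tfrac12J(\rho,\phi).
\end{equation}
The first term measures the distance to local equilibrium. The second one cannot be small unless $\phi$ is nearly flat on a sizeable set. The next result allows us to discard the first term along trajectories, however deep the wells of $\Phi_t$ are.

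\begin{prop}\label{prop:key}
Let $\cV(\phi,z)$ be defined for $\phi\in F+\cE$ and $z\in\dT^m$, and continuous in $z$. Assume that for all $\phi$, $\tilde\phi$ and $\rho$,
\begin{equation}\label{eq:form}
\|\cV(\phi,\cdot)-\cV(\tilde\phi,\cdot)\|_\infty\le3\|\phi-\tilde\phi\|_*,\qquad \int\cV(\phi,z)\rho(z)\,dz\le\tfrac12I(\rho|\phi).
\end{equation}
For every $\gamma>0$ and every initial condition, there is a random variable $Y\ge0$ such that
\begin{equation}\label{eq:key}
\forall t\in\gamma\dN^*,\qquad\int_\gamma^t\cV(\Phi_s,Z_s)\,ds\le C(\sqrt\gamma+\gamma)\,t+Y,
\end{equation}
and $\dP(Y>y)\le C\exp(C\|\Phi_0\|_\infty-cy/\gamma)$ for $y\ge1$. The constants do not depend on $\cV$.
\end{prop}

\subsection{Discussion}

\paragraph{Why Gaussian hills are harder.}
Proposition~\ref{prop:key} quickly leads to Theorem~\ref{thm:band}. It is not enough for Theorem~\ref{thm:gauss}. With Gaussian hills, mode $k$ relaxes on the time scale $e^{\sigma k^2}$. The high modes may therefore store an unlimited amount of energy, which could be released in rare bursts large enough to ruin time averages. We exclude this by an induction on the time scale. The argument confines the Fourier coefficients to a box, an idea that we borrow from the trapping regions of~\cite{MS99}.

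\paragraph{What is not proved.}
For Gaussian hills we do not prove that $\overline\Psi_t$ has a limit at fixed $\gamma$. Theorem~\ref{thm:bias} below locates it, for all large $t$, up to an error $o(\gamma)$. We also do not treat Gaussian hills with $m\ge2$ or with large $\gamma$, nor inertial dynamics, nor noncompact configuration spaces.

\section{The bias of the averaged penalty}\label{sec:bias}

\subsection{First-order expansion}

Let $\Psi_*$ be the unique minimizer of $\int e^{-F-\Psi}dz$ over $\Psi\in\cE$. If $F\in\cE$, which always holds in case (G), then $\Psi_*=-F$ by Jensen's inequality. In general, $\Psi_*$ is the penalty that flattens the histogram in all the modes of $K$: the measure $\pi_*=\pi_{F+\Psi_*}$ satisfies $\pi_*(g)=0$ for all $g\in\cE$.

Let $(e_j)$ be the orthonormal family of functions $\sqrt2\cos(k\cdot z)$ and $\sqrt2\sin(k\cdot z)$ in $\cE$, ordered by increasing frequency. We write $a_j$ for the coefficient attached to $e_j$, so that $K(z-z')=\sum_ja_je_j(z)e_j(z')$. For $g\in C^\infty(M)$, let $\chi_\phi[g]$ solve the Poisson equation
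\begin{equation}\label{eq:poisson}
-L_\phi\chi_\phi[g]=g-\pi_\phi(g),\qquad\pi_\phi(\chi_\phi[g])=0,
\end{equation}
and put $\chi[g]=\chi_{F+\Psi_*}[g]$. Define the matrices
\[
\mathsf A=\mathrm{diag}(a_j),\qquad\mathsf C_{ij}=\pi_*(e_ie_j),\qquad\mathsf G_{ij}=\pi_*\big(e_j\,\chi[e_i]\big).
\]
The matrix $\mathsf G$ is symmetric and has bounded entries. Let $\Sigma$ solve $\mathsf{AC}\Sigma+\Sigma\mathsf{CA}=2\mathsf{AGA}$. When $F\in\cE$, the matrix $\mathsf C$ is the identity and $\Sigma_{ij}=2a_ia_j\mathsf G_{ij}/(a_i+a_j)$. Set $s(z)=\sum_{i,j}\Sigma_{ij}e_i(z)e_j(z)$. Finally, let $\Psi_1$ be the element of the $L^2$ closure of $\cE$ such that
\begin{equation}\label{eq:psi1}
\forall g\in\cE,\qquad\pi_*(g\Psi_1)=\tfrac12\pi_*(gs)-\sum_ja_j\,\pi_*\big(\chi[e_j]\,\nabla(e_j\circ\xi)\cdot\nabla\chi[g]\big).
\end{equation}
It exists because the right-hand side is bounded by $C\|g\|_2$.

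\begin{thm}[Bias]\label{thm:bias}
Assume \textup{(B)} or \textup{(G)}. As $\gamma\to0$,
\[
\limsup_{t\to\infty}\ \dE\,\big\|\overline\Psi_t-\Psi_*-\gamma\Psi_1\big\|_1=o(\gamma).
\]
\end{thm}

The hidden degrees of freedom enter $\Psi_1$ through the solutions of~\eqref{eq:poisson}. Since $\Psi_1$ does not depend on $\gamma$, two runs with rates $\gamma$ and $2\gamma$ can be combined into an estimator with error $o(\gamma)$. Expansions of this form are known for finite-dimensional stochastic approximation with a constant step, under stability assumptions~\cite{DDB20,AG24}, and our computation of $\Psi_1$ follows the same pattern. The main difficulty here is stability, which is supplied by Section~\ref{sec:stab}.

\subsection{An example}

The bias is present even if $\xi(X_t)$ has a closed dynamics, as soon as its mobility is allowed to vary. Let $M=\dT$ with the metric $(1+\eta\cos z)\,dz^2$, where $|\eta|<1$. Let $\xi(z)=z$ and choose $V$ so that $F=0$. Then $L_0=\partial_z(D\partial_z)$ with $D=(1+\eta\cos z)^{-1}$. Two integrations give, for $k\ne0$,
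\[
D\,\chi[e^{ik\cdot}]'=-\frac{e^{ikz}}{ik}+\frac{\eta}{2ik}\ind{|k|=1},\qquad
\chi[e^{ik\cdot}]=\frac{e^{ikz}}{k^2}+\frac\eta2\sum_{l=k\pm1,\ l\ne0}\frac{e^{ilz}}{kl}+O(\eta^2).
\]
Assume $a_1>0$ and take $g=e^{-iz}$ in~\eqref{eq:psi1}. With the convention $0/0=0$, and with $a_j$ denoting here the coefficient of frequency $j$, we obtain
\begin{align*}
\hat\Psi_1(1)&=\frac\eta2\sum_{k+l=1,\ kl\ne0}\Big(\frac{a_k}{l}-\frac{a_ka_l}{kl\,(a_k+a_l)}\Big)+O(\eta^2)\\
&=\frac\eta2\sum_{j\ge1}\frac{(a_j-a_{j+1})\,\big(ja_j+(j+1)a_{j+1}\big)}{j(j+1)(a_j+a_{j+1})}+O(\eta^2).
\end{align*}
The last sum is positive for Gaussian hills, and for band-limited hills with nonincreasing coefficients. For small $\eta\neq0$, the bias is therefore exactly of order $\gamma$.

\section{Mathematical analysis}\label{sec:proofs}

We prove Proposition~\ref{prop:key} in Section~\ref{sec:key} and deduce Theorem~\ref{thm:band} in Section~\ref{sec:band}. Section~\ref{sec:poisson} recalls the averaging formula associated with~\eqref{eq:poisson}. Three estimates for Gaussian hills are established in Section~\ref{sec:lemmas}, and they are combined in Section~\ref{sec:induction} to prove Theorem~\ref{thm:gauss}. Theorem~\ref{thm:bias} is proved in Section~\ref{sec:expansion}.

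\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:key}

In this proof only, we use the original time scale of~\eqref{eq:orig}, and $T\ge1$ is an integer.

\step{Step 1: lifting the inequality to $M$}
We claim that there is $\Gamma$, independent of $\phi$ and $\cV$, such that
\begin{equation}\label{eq:lift}
\forall v\in H^1(M),\qquad\int\cV(\phi,\xi)\,v^2\,d\pi_\phi\le\Gamma\int|\nabla v|^2\,d\pi_\phi .
\end{equation}
The argument is a standard one in the analysis of adaptive biasing methods, compare~\cite{LRS08}. By density we may take $v$ smooth and positive, with $\pi_\phi(v^2)=1$. Write $\dE_z$ for the expectation under $\pi_0$ given $\xi=z$, and set $h(z)=\dE_z[v^2]$. Choose smooth vector fields $U_i$ on $M$ such that $d\xi(U_i)=\partial_{z_i}$, and let $d_i$ be the divergence of $U_i$ with respect to $\pi_0$. Integration by parts gives
\[
\partial_ih=\dE_z\big[U_i(v^2)+v^2d_i\big].
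\]
The choice $v=1$ shows that $\dE_z[d_i]=0$. Hence, by the Cauchy--Schwarz inequality,
\[
\big|\dE_z[v^2d_i]\big|=\big|\dE_z\big[(v^2-(\dE_zv)^2)\,d_i\big]\big|\le C\sqrt{h\,\mathrm{Var}_z(v)} .
\]
The fibres are compact and connected, and $\xi$ is a locally trivial fibration. So they satisfy a Poincar\'e inequality uniformly in $z$, and we get $|\nabla h|^2\le Ch\,\dE_z|\nabla v|^2$. The density of $\xi_\#(v^2\pi_\phi)$ is $\rho=he^{-\phi}/\int e^{-\phi}$. Therefore
\[
I(\rho|\phi)=\int\frac{|\nabla h|^2}{h}\,e^{-\phi}\Big/\!\int e^{-\phi}\le C\int|\nabla v|^2\,d\pi_\phi,
\]
and~\eqref{eq:lift} follows from~\eqref{eq:form}.

\step{Step 2: deterministic penalties}
Let $(\phi_t)_{t\le T}$ be a deterministic Lipschitz path in $F+\cE$, with $\phi_0=\Phi_0$ and $\|\partial_t\phi_t\|_\infty\le C\gamma$. Let $\mathbb Q$ be the law of the diffusion with generator $L_{\phi_t}$ started from $X_0$. We use the classical Feynman--Kac bound, see e.g.~\cite[Appendix 1.7]{KL99}. The function
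\[
g_t(x)=\dE_{\mathbb Q}\Big[\exp\Big(\Gamma^{-1}\!\int_t^T\cV(\phi_s,Z_s)\,ds\Big)\,\Big|\,X_t=x\Big]
\]
solves $\partial_tg+L_{\phi_t}g+\Gamma^{-1}\cV g=0$. By~\eqref{eq:lift},
\[
\frac{d}{dt}\int g_t^2e^{-\phi_t}d\pi_0=\int\Big(2|\nabla g_t|^2-\frac2\Gamma\cV g_t^2-\partial_t\phi_t\,g_t^2\Big)e^{-\phi_t}d\pi_0\ge-C\gamma\int g_t^2e^{-\phi_t}d\pi_0 .
\]
Since $g_T=1$, this yields $\pi_0(g_1^2)\le\exp(2\|\Phi_0\|_\infty+C\gamma T)$.

Let $p_t$ be the density of $X_t$ under $\mathbb Q$ with respect to $e^{-\phi_t}\pi_0$, and let $y(t)=\int p_t^2e^{-\phi_t}d\pi_0$. For $t\le1$, the Nash inequality on $M$ holds for this measure with a constant $A\le Ce^{C(\|\Phi_0\|_\infty+\gamma)}$. Thus $y'\le-2A^{-1}y^{1+2/\dim M}+(2+C\gamma)y$, which gives $y(1)\le Ce^{C(\|\Phi_0\|_\infty+\gamma)}$. The Cauchy--Schwarz inequality now bounds $\dE_{\mathbb Q}[g_1(X_1)]$, and by Markov's inequality
\begin{equation}\label{eq:Q}
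\mathbb Q\Big(\int_1^T\cV(\phi_t,Z_t)\,dt>u\Big)\le C\exp\big(C\|\Phi_0\|_\infty+C\gamma T-u/\Gamma\big).
\end{equation}

\step{Step 3: covering the possible penalties}
The real and imaginary parts of $\hat\Phi_t(k)$ are $\gamma a_k$-Lipschitz. We approximate each of them by a broken line, as in~\cite{KT59}. The line has the same starting point, has slope $\pm\gamma a_k$ on each complete interval of length $(\gamma a_k)^{-1/2}$ in $[0,T]$, and is constant on the remaining piece. Choosing the signs one after the other keeps the error below $\sqrt{\gamma a_k}$ at the nodes, and below $3\sqrt{\gamma a_k}$ everywhere. Since $\sum_k|k|^2\sqrt{a_k}<\infty$, we obtain a deterministic family of at most $e^{C\sqrt\gamma\,T}$ paths as in Step~2, such that the events
\[
A_\phi=\Big\{\sup_{t\le T}\|\Phi_t-\phi_t\|_*\le C\sqrt\gamma\Big\}
\]
cover the probability space.

Until the bound defining $A_\phi$ fails, the drifts under $\dP$ and $\mathbb Q$ differ by at most $C\sqrt\gamma$. Girsanov's theorem up to that stopping time and the Cauchy--Schwarz inequality give $\dP(A_\phi\cap E)\le e^{C\gamma T}\mathbb Q(E)^{1/2}$ for every event $E$ depending on $(X_t)_{t\le T}$. On $A_\phi$, replacing $\Phi_t$ by $\phi_t$ in $\cV$ costs at most $C\sqrt\gamma$. Summing over the family and using~\eqref{eq:Q}, we get
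\[
\dP\Big(\int_1^T\cV(\Phi_t,Z_t)\,dt>C\sqrt\gamma\,T+u\Big)\le C\exp\Big(C\|\Phi_0\|_\infty+C(\sqrt\gamma+\gamma)T-\frac u{2\Gamma}\Big).
\]
Take $u=C'(\sqrt\gamma+\gamma)T+y/\gamma$ with $C'$ large, and sum over $T$. The sum produces a factor at most $C/\sqrt\gamma$, which is absorbed by decreasing $c$ when $y\ge1$. Going back to the time scale of~\eqref{eq:dyn} gives the result. \qed

\subsection{Band-limited hills: proof of Theorem~\ref{thm:band}}\label{sec:band}

\step{Step 1: return times}
We first check that $\inf_\rho J(\rho,F+\Psi)\to\infty$ as $\|\Psi\|\to\infty$ in $\cE$. Otherwise $J(\rho_n,F+\Psi_n)$ is bounded along a sequence with $\|\Psi_n\|\to\infty$. Then $\sqrt{\rho_n}$ is bounded in $H^1$. Along a subsequence, $\rho_n$ converges in $L^1$ to a probability density $\rho$, and $\Psi_n/\|\Psi_n\|$ converges to a nonzero $\Psi\in\cE$. In the limit $\int|\nabla\Psi|^2\rho=0$. This is impossible, since a nonzero trigonometric polynomial vanishes only on a null set.

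Fix $\gamma_1$ and let $\gamma\le\gamma_1$. In this step constants may depend on $\gamma_1$. Let $\Lambda=1+\|\Delta F\|_\infty+C(\sqrt{\gamma_1}+\gamma_1)$, with $C$ from~\eqref{eq:key}. Choose $r_0$ such that $J(\rho,F+\Psi)\ge2\Lambda$ whenever $\|\Psi\|\ge r_0$. By~\eqref{eq:square}, the function
\[
\cV(F+\Psi,z)=-\Delta\Psi(z)+\min\big(\Lambda,(\|\Psi\|-r_0)_+\big)-\|\Delta F\|_\infty
\]
satisfies~\eqref{eq:form}. Let $\tau$ be the first time in $\gamma\dN^*$ at which the process is in $\mathcal K=\{\|\Psi\|\le r_1\}$. By~\eqref{eq:speed}, we may choose $r_1$ so that $\|\Psi_s\|\ge r_0+\Lambda$ for $s\in[\gamma,\tau)$. For $t\in\gamma\dN^*$, on the event $\{\tau>t\}$, inequality~\eqref{eq:key} gives
\[
0\le S_t\le C(1+\|\Psi_0\|^2)-t+Y .
\]
Consequently, for all $t\ge0$,
\begin{equation}\label{eq:return}
\dP(\tau>t)\le C\exp\Big(-\frac c\gamma\big(t-C(1+\|\Psi_0\|^2)\big)\Big).
\end{equation}

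\step{Step 2: compact sets are small}
This step follows~\cite{BG17}. The noise spans the tangent space of $M$. The $\cE$-components of its iterated brackets with the drift are the derivatives of $x\mapsto K(\cdot-\xi(x))$. Since $\xi$ is a submersion, they span the same space as the derivatives of positive order of $z\mapsto K(\cdot-z)$. This space is $\cE$, because a trigonometric polynomial with zero mean whose derivatives all vanish at one point is zero. By H\"ormander's theorem there is a jointly continuous transition density. Hence there are a nonempty open set $\mathcal O$ and a nonzero measure $\nu_0$ such that $P_1(y,\cdot)\ge\nu_0$ for all $y\in\mathcal O$.

As $\rho$ ranges over probability densities, $K*\rho$ covers a neighbourhood of $0$ in $\cE$. Moreover any $\rho$ can be approximated by the occupation measure of $\xi$ along a smooth path in $M$ with prescribed endpoints and duration. The walker follows such a path closely with positive probability. So, given a compact set, $P_t(y,\mathcal O)>0$ for all $y$ in this set and all large $t$. By lower semicontinuity the infimum over $y$ is positive. Thus the chain observed at the times $\gamma\dN$ is irreducible and aperiodic, and compact sets are small.

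\step{Step 3: conclusion}
We use~\cite[Theorems 15.0.1, 15.2.4 and 17.0.1]{MT09}. Suppose that an irreducible aperiodic chain has a small set whose return time $\tau$ is such that $U(y)=\dE_y[e^{\kappa\tau}]$ is finite everywhere and bounded on this set, for some $\kappa>0$. Then the chain is $U$-uniformly geometrically ergodic. The law of large numbers and the central limit theorem hold for functions whose square is at most a multiple of $U$.

By~\eqref{eq:return} this applies with $U\le C_\gamma e^{C_\gamma\|\Psi\|^2}$, and by~\eqref{eq:speed} we have $U\ge c_\gamma e^{c_\gamma\|\Psi\|}$. The invariant measure of the chain is invariant in continuous time, by uniqueness, and the total variation distance is nonincreasing in $t$. The chain formed by the successive pieces of trajectory of duration $\gamma$ inherits the same ergodicity. This gives the statements on $\overline\Psi_t$. \qed

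\medskip
We record a consequence for $\gamma\le\gamma_1=1$. If $\|\Psi_t\|>r_1+Cu$, then $\mathcal K$ has not been visited during $[t-u,t]$. Sum~\eqref{eq:return} over the last visit at a time in $\gamma\dN$, and let $t\to\infty$. We find $r_2$, independent of $\gamma$, such that
\begin{equation}\label{eq:tail}
\forall y\ge0,\qquad\mu_\gamma(\|\Psi\|>r_2+y)\le Ce^{-c(1+y)/\gamma}.
\end{equation}

\subsection{The averaging formula}\label{sec:poisson}

Equation~\eqref{eq:poisson} can be written $-\mathrm{div}(e^{-W-\phi}\nabla\chi)=e^{-W-\phi}(g-\pi_\phi(g))$. By the Schauder estimates in divergence form~\cite[Section 8.11]{GT01}, the $C^1(M)$ norm of $\chi_\phi[g]$ is at most $C_r\|g\|_\infty$ when $\|\phi\|_{C^{1/2}}\le r$. Differentiating the equation shows that the same bound holds for the first and second derivatives of $\chi_\phi[g]$ with respect to $\phi\in C^{1/2}$. On $\cE$, the norm $\|\cdot\|$ controls the $C^{1/2}$ norm.

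Write $\partial\chi_\phi[g](x)$ for the derivative in the direction $K(\cdot-\xi(x))$. It\^o's formula gives
\begin{equation}\label{eq:ito}
\big(g(X_t)-\pi_{\Phi_t}(g)\big)\,dt=-\gamma\,d\big(\chi_{\Phi_t}[g](X_t)\big)+\gamma\,\partial\chi_{\Phi_t}[g](X_t)\,dt+\sqrt{2\gamma}\,\nabla\chi_{\Phi_t}[g](X_t)\cdot dB_t .
\end{equation}

\subsection{Three estimates for Gaussian hills}\label{sec:lemmas}

In this section and the next one, we assume (G) and $\gamma\le1$. The initial condition $\Phi_0$ is any smooth function with zero mean. We write $R_t=1+\|\Phi_t\|$ and $u_t=\Phi_t'$. Let $\Pi_n$ be the projection on the frequencies $|k|\le n$, and let $\Pi_n^\perp=\mathrm{Id}-\Pi_n$.

A \emph{box} is an even sequence $w_k\ge0$, $k\neq0$. Its size is $\|w\|=(\sum k^2w_k^2)^{1/2}$. The \emph{excess} $\psi$ of $\phi$ over the box, and its energy $S$, are defined by
\[
\hat\psi(k)=\big(|\hat\phi(k)|-w_k\big)_+\frac{\hat\phi(k)}{|\hat\phi(k)|},\qquad S=\frac12\sum_{k\ne0}\frac{k^2|\hat\psi(k)|^2}{a_k}.
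\]
Each $\hat\psi(k)$ is a $1$-Lipschitz function of $\hat\phi(k)$. Let $\psi_t$ and $S_t$ correspond to $\Phi_t$. If $S_0$ is finite, then so is $S_t$, and $dS_t/dt=-\psi_t''(Z_t)$.

The first estimate says that the energy decreases as long as $\Phi_t$ is not small.

\begin{lem}\label{lem:wait}
There is $c_1>0$ with the following property. For each $\epsilon\in(0,1)$ there is $\epsilon'>0$ such that, if $\gamma\le\epsilon'$, $\|w\|\le\epsilon'$ and $S_0<\infty$, the time $\tau=\min\{t\in\gamma\dN^*:\|\Phi_t\|\le\epsilon\}$ is almost surely finite, and
\[
S_\tau-S_\gamma+c_1\epsilon^2(\tau-\gamma)\le1+Y,
\]
where $Y$ satisfies the tail bound of Proposition~\ref{prop:key}.
\end{lem}

\begin{proof}
In dimension one, $\|\rho-1\|_\infty\le\pi\|\rho'\|_1\le\pi\sqrt{I(\rho)}$. So either $I(\rho)\ge1/(4\pi^2)$ or $\rho\ge1/2$. In both cases
\[
J(\rho,\phi)\ge4c_0\min(1,\|\phi\|^2),\qquad c_0=1/(16\pi^2).
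\]
The function $f=\phi-\psi$ satisfies $\|f\|\le\|w\|\le1$. Therefore
\[
\Big|\int f''\rho\Big|=\Big|\int f'\rho'\Big|\le\|w\|\sqrt{\|\rho\|_\infty I(\rho)}\le\tfrac14I(\rho)+C_0\|w\|^2 .
\]
Together with~\eqref{eq:square}, this shows that $\cV(\phi,z)=-\psi''(z)+c_0\min(1,\|\phi\|^2)-C_0\|w\|^2$ satisfies~\eqref{eq:form}. For small $\gamma$ we have $\|\Phi_s\|\ge\epsilon/2$ on $[\gamma,\tau)$. If $\epsilon'$ is small, \eqref{eq:key} gives
\[
S_t-S_\gamma+c_0\epsilon^2(t-\gamma)/8\le1+Y
\]
for all $t\in\gamma\dN^*$ with $t\le\tau$. Since $S_t\ge0$, the time $\tau$ is finite.
\end{proof}

The second estimate will start the induction.

\begin{lem}\label{lem:short}
There is $\epsilon_0\in(0,1/2)$ such that the following holds for all $\epsilon\le\epsilon_0$ and $p\ge1$, when $\gamma$ is small enough. If $\|\Phi_0\|\le\epsilon$, then
\[
\dP\Big(\sup_{t\le\gamma^{-1/2}}\|\Phi_t\|>2\epsilon\Big)\le\gamma^p .
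\]
\end{lem}

\begin{proof}
Consider times $t\le\gamma^{-1/2}$ before $\|\Phi_t\|$ reaches $2\epsilon$. Let
\[
r_k(t)=\int_0^t\big(e^{-ikZ_s}-\pi_{\Phi_s}(e^{-ik\cdot})\big)\,ds .
\]
By~\eqref{eq:ito}, $r_k$ is the sum of a term $O(\sqrt\gamma)$ and of a martingale with bracket $O(\sqrt\gamma)$, uniformly in $k$. Outside an event of probability $C\sum_{k\neq0}\exp(-ck^2\gamma^{-1/4})\le\gamma^p$, we thus have $|r_k(t)|\le|k|\gamma^{1/8}$ for all $k$ and all such $t$.

Write $\pi_\phi(e^{-ik\cdot})=-\hat\phi(k)+N_k(\phi)$. Let $b_k=\sup_{s\le t}|\hat\Phi_s(k)|$, and let $b$ be the function with these Fourier coefficients. Suppose that $\|b\|\le1$. Expanding the exponential and using $1\le\int e^{-\Phi_s}\le1+C\|b\|^2$, we get
\[
\sup_{s\le t}|N_k(\Phi_s)|\le C\|b\|^2b_k+\sum_{j\ge2}\widehat{b^j}(k)/j! .
\]
Since $H^1(\dT)$ is an algebra, the sequence on the right has size at most $C\|b\|^2$. By~\eqref{eq:speed}, the function $y_k=\hat\Phi(k)-a_kr_k$ solves $y_k'=-a_ky_k+a_k(N_k-a_kr_k)$. Duhamel's formula gives
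\[
b_k\le|\hat\Phi_0(k)|+\sup_{s\le t}|N_k(\Phi_s)|+2a_k|k|\gamma^{1/8}.
\]
Hence $\|b\|\le\epsilon+C\|b\|^2+C\gamma^{1/8}$. As $\|b\|$ is continuous in $t$, it stays below $3\epsilon/2$ if $\epsilon_0$ and $\gamma$ are small.
\end{proof}

The third estimate shows that high frequencies are pushed back into the box. The error is only polynomial in $R_t$. For an integer $n\ge1$, let $\ell=\ell_n=e^{\sigma n^2}$, and fix $h_n\in\gamma\dN$ with $\ell^2\le h_n\le2\ell^2$. Let $S^+$ be the part of $S$ carried by the frequencies $|k|>4n$.

\begin{lem}\label{lem:high}
Assume that $S_0<\infty$ and that $w_k\ge|k|^{-7/4}$ for $|k|>4n$. Let $f=\Pi_{4n}^\perp\psi_0$ and $\kappa=\min(n^{-1/2}\|f\|,\,n^{-1}\|f'\|_A)$. Then
\[
\dE\big[S^+_{h_n}-S^+_0\big]\le\dE\int_0^{h_n}\Big(-\|f\|^2-\sum_k|k|^{1/4}|\hat f(k)|+C\kappa R_t^4\Big)dt+Cn\ell\,\dE\big[R_0^3+R_{h_n}^3\big].
\]
\end{lem}

\begin{proof}
Write $h=h_n$ and $D=|\nabla\xi|^2$. The function $D$ is smooth and positive. Note that $\|f\|\le R_0$.

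\step{Step 1: an occupation estimate}
For every continuous $g\ge0$ on $\dT$, we claim that
\begin{equation}\label{eq:krylov}
\dE\int_0^\gamma g(Z_t)\,dt\le C\gamma R_0^2\,\|g\|_1 .
\end{equation}
Let $\varphi$ have zero mean and satisfy $\varphi''=g-\int g$. Then $\|\varphi\|_\infty+\|\varphi'\|_\infty\le C\|g\|_1$, and $L_{\Phi_t}\varphi=D\varphi''+(L_0\xi-Du_t)\varphi'$. Since $\|u_t-u_0\|_\infty\le C\gamma$, It\^o's formula gives
\[
\dE\int_0^\gamma g(Z_t)\,dt\le C\gamma\|g\|_1(1+\sqrt\alpha),\qquad\text{where }\ \alpha=\frac1\gamma\,\dE\int_0^\gamma u_0(Z_t)^2dt .
\]
The choice $g=u_0^2$ yields $\sqrt\alpha\le CR_0^2$, and~\eqref{eq:krylov} follows.

\step{Step 2: a corrector}
For a fixed $a\in C^\infty(M)$ and any $\varphi\in C^2(\dT)$, we have
\[
L_{\Phi_t}\big(aD^{-1}\varphi\big)=a(\varphi''-u_t\varphi')+\beta_a\varphi'+O\big(|\varphi|(1+|u_t|)\big),
\]
where $\beta_a\in C^\infty(M)$ depends only on $a$. Let $\beta=\beta_1$. Let $\varphi_1$ and $\varphi_2$ have zero mean and satisfy $\varphi_1'=f$ and $\varphi_2''=\Pi_n^\perp(f'u_t)$. Set $\Theta_t=D^{-1}(f+\varphi_2-\beta\varphi_1)$. The terms $\beta f'$ cancel, and
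\begin{equation}\label{eq:Theta}
L_{\Phi_t}\Theta_t=f''-\Pi_n(f'u_t)+O\big(r_t(1+|u_t|)\big),\qquad r_t=|f|+|\varphi_1|+|\varphi_2|+|\varphi_2'| .
\end{equation}
If $G$ is the antiderivative with zero mean of $\Pi_n^\perp g$, then by inspection of the Fourier coefficients,
\[
\|G\|_2\le C\min\big(n^{-1}\|g\|_2,\,n^{-1/2}\|g\|_1\big),\qquad\|G\|_A\le C\min\big(n^{-1}\|g\|_A,\,n^{-1/2}\|g\|_2\big).
\]
Apply this to $g=f'$, $g=f'u_t$ and $g=f'\partial_tu_t$. We obtain
\[
\|r_t\|_2+\|\Theta_t\|_\infty\le C\kappa R_t,\qquad\|\partial_t\Theta_t\|_\infty\le C\kappa,\qquad\|r_t-r_s\|_\infty\le C\kappa|t-s| .
\]
On each interval $[s,s+\gamma]$, the remainder in~\eqref{eq:Theta} is thus at most $C(r_s+\kappa)(1+|u_s|)$. This function has $L^1$ norm at most $C\kappa R_s^2$. We apply~\eqref{eq:krylov} on each of these intervals, and It\^o's formula to $\Theta_t(X_t)$. This gives
\[
\Big|\dE\int_0^h\big(f''-\Pi_n(f'u_t)\big)(Z_t)\,dt\Big|\le C\kappa\,\dE\int_0^hR_t^4\,dt+C\,\dE\big[R_0^2+R_h^2\big].
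\]

\step{Step 3: the histogram is flat at low frequencies}
Write $\Pi_n(f'u_t)=\sum_{|j|\le n}c_j(t)e^{ijz}$. The coefficients $c_j$ only involve the frequencies of $u_t$ above $3n$, which are very slow. More precisely, $|c_j|\le R_0R_t$ and $|c_j'|\le C\ell^{-8}R_0$. For $0<|j|\le n$, we have $e^{ijZ_t}=a_j^{-1}\partial_t\hat\Phi_t(-j)$, with $a_j^{-1}\le\ell$. An integration by parts in time gives
\[
\Big|\sum_{0<|j|\le n}\int_0^hc_j(t)\,e^{ijZ_t}\,dt\Big|\le Cn\ell\,\big(R_0^3+R_h^3\big).
\]
For $j=0$, we have $|c_0(t)-c_0(0)|\le C\ell^{-6}R_0$. Moreover, by the definition of the excess,
\[
c_0(0)=\sum_kk^2|\hat f(k)|\big(|\hat f(k)|+w_k\big)\ge\|f\|^2+\sum_k|k|^{1/4}|\hat f(k)| .
\]
Finally, $dS_t^+/dt=-(\Pi_{4n}^\perp\psi_t)''(Z_t)$, and $\|\Pi_{4n}^\perp\psi_t-f\|_*\le Ch\ell^{-15}$ for $t\le h$. Collecting these bounds proves the lemma.
\end{proof}

\subsection{Induction on the time scale: proof of Theorem~\ref{thm:gauss}}\label{sec:induction}

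We may assume that $q\ge400$ and $\epsilon\le\epsilon_0$, and it is enough to prove the theorem with the threshold $2\epsilon$. We first choose an integer $n_0$ large, depending on $(q,\epsilon)$. We then choose $\gamma$ small, depending on $(q,\epsilon,n_0)$. Constants may depend on $q$, but not on $\epsilon$, $n_0$ or $\gamma$.

Let $T_1=\gamma^{-1/2}$. For large $T$, set
\[
\nu(T)=\sqrt{\frac{\log T}{2\sigma}},\qquad\delta(T)=\frac1{\log\log T},\qquad d_T(\phi)^2=\sum_{|k|>\nu(T)}k^2\big(|\hat\phi(k)|-|k|^{-7/4}\big)_+^2 .
\]
Thus $a_k\ge T^{-1/2}$ exactly when $|k|\le\nu(T)$. Let $\cG_T$ be the set of smooth $\phi$ with zero mean such that $\|\phi\|\le\epsilon$ and, if $T>T_1$, such that $d_T(\phi)\le\delta(T)$. Define
\[
\cM(T)=\sup_{X_0\in M,\ \Phi_0\in\cG_T}\dE\big[R_T^q\,\ind{\|\Phi_T\|>2\epsilon}\big].
\]
We shall prove that $\cM\le\gamma^2$. The next proposition reduces the horizon by a fixed factor.

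\begin{prop}\label{prop:renew}
Let $T>T_1$ and $\Phi_0\in\cG_T$. Assume that $\cM(t)\le1$ for $t\le T^{1/100}$. Then there is a stopping time $s$ such that, with probability at least $1-e^{-T^{1/10}}$, we have $s\in[T/4,T/2]$ and $\Phi_s\in\cG_{T-s}$.
\end{prop}

\begin{proof}
\step{Step 1: the box}
Take $w_k=0$ for $|k|\le n_0$, $w_k=|k|^{-7/4}$ for $n_0<|k|\le\nu(T)$, and $w_k=\max(|k|^{-7/4},|\hat\Phi_0(k)|)$ for $|k|>\nu(T)$. Then $\|w\|\le Cn_0^{-1/4}+\delta(T_1)$, so Lemma~\ref{lem:wait} applies. Also $S_0\le T^{1/2}$. The triangle inequality gives
\begin{equation}\label{eq:dT}
d_{T'}(\Phi_t)\le\delta(T)+\|\Pi_r^\perp\psi_t\|\qquad\text{whenever }\nu(T')\ge r\ge n_0 .
\end{equation}
For $t\le T$ and $|k|>\nu(T)$, we have $|\hat\psi_t(k)|\le a_kT$. Hence
\begin{equation}\label{eq:bern}
\|\Pi^\perp_{3\nu(T)}\psi_t\|_*\le C/T,\qquad\|\psi_t''\|_\infty\le C(\log T)\,R_t .
\end{equation}

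\step{Step 2: rounds}
Call \emph{levels} the integers $n=8^in_0$, $i\ge0$. Let $H_n=\lceil\ell_n^{398}\rceil h_n$, so that $\ell_n^{400}\le H_n\le4\ell_n^{400}$. Let $N$ be the largest level such that $H_N\le T^{1/100}$. Then
\[
c\sqrt{\log T}\le N\le C\sqrt{\log T},\qquad 32N\le\nu(T/2).
\]

We cut the trajectory into rounds, the first of which starts at time $0$. At the starting time $t_0$ of a round, we have $\|\Phi_{t_0}\|\le\epsilon$. Let $n$ be the largest level $n\le N$ such that $\|\Pi_{4n}^\perp\psi_{t_0}\|\le n^{-1/8}$. If there is none, take $n=n_0$. The round consists of a \emph{run} $[t_0,t_1]$, with $t_1=t_0+H_n$, followed by a \emph{wait} $[t_1,t_2]$. Here $t_2$ is the first time in $t_1+\gamma\dN$ at which $\|\Phi\|\le\epsilon$. The next round starts at $t_2$. We only consider the rounds that start in $[0,T/2]$. There are at most $T$ of them.

Set $\lambda=\|\Pi^\perp_{32n}\psi_{t_0}\|$. By the choice of $n$,
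\begin{equation}\label{eq:lambda}
n<N\quad\Longrightarrow\quad\lambda>(8n)^{-1/8}.
\end{equation}
The round is called \emph{good} if $n=N$ and $\lambda\le(\log T)^{-2}$, and \emph{bad} otherwise. If a good round starts at a time $s\in[T/4,T/2]$, then by~\eqref{eq:dT}
\[
d_{T-s}(\Phi_s)\le\delta(T)+(\log T)^{-2}\le\delta(3T/4)\le\delta(T-s).
\]
So $\Phi_s\in\cG_{T-s}$. It remains to show that such a round exists with high probability.

\step{Step 3: moments during a run}
Write $\dE'$ for the expectation given the past at time $t_0$, and $\ell=\ell_n$. We claim that $\Phi_{t_0}\in\cG_t$ for all $t\in[\ell^{32},H_n]$. If $n=n_0$, this holds because $H_{n_0}\le T_1$. If $n>n_0$, we have $\nu(t)\ge4n$ and $T\ge H_n^{100}$, so that~\eqref{eq:dT} gives
\[
d_t(\Phi_{t_0})\le\delta(H_n^{100})+n^{-1/8}\le\delta(H_n)\le\delta(t).
\]
We used here that $\delta(H_n)-\delta(H_n^{100})$ is of order $(\log n)^{-2}$ and that $n_0$ is large. The assumption on $\cM$ and the bound~\eqref{eq:speed} now give
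\begin{equation}\label{eq:mom}
\dE'\big[R_{t_0+t}^q\big]\le C\quad\text{for }t\in[\ell^{32},H_n],\qquad R_{t_0+t}\le C\ell^{32}\quad\text{for }t\le\ell^{32}.
\end{equation}

\step{Step 4: the energy during a run}
We split the run into blocks of length $h_n$ and apply Lemma~\ref{lem:high} to each of them. The frequencies above $32n$ move by at most $CH_n\ell^{-1000}$ during the run. So in each block, $\|f\|^2\ge\lambda^2/2-C\ell^{-1200}$.

Since $\kappa\le n^{-1/2}\|f\|$, the integrand in Lemma~\ref{lem:high} is at most
\begin{equation}\label{eq:int1}
-\tfrac12\|f\|^2+CR_t^8/n .
\end{equation}
When $n=N$ we need a better bound. By~\eqref{eq:bern}, and since $\nu(T)\le CN$,
\[
\kappa\le N^{-1}\|f'\|_A\le CN^{-1/4}\sum_k|k|^{1/4}|\hat f(k)|+C/T .
\]
If $R_t\le cN^{1/16}$, the first part of $C\kappa R_t^4$ is absorbed by the negative sum in Lemma~\ref{lem:high}. Otherwise we use~\eqref{eq:int1}. So for $n=N$ the integrand is at most
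\begin{equation}\label{eq:int2}
-\tfrac12\|f\|^2+CR_t^4/T+CR_t^8\,\ind{R_t>cN^{1/16}} .
\end{equation}

We take expectations using~\eqref{eq:mom}. For times after $t_0+\ell^{32}$, the positive terms in~\eqref{eq:int1} have mean at most $C/n$. Those in~\eqref{eq:int2} have mean at most $CN^{-20}$, because $q\ge400$. Earlier times contribute at most $C\ell^{288}$ in total. The boundary terms of Lemma~\ref{lem:high} add up to at most $CnH_n/\ell$. Finally $0\le S-S^+\le\ell^{16}R^2$. Altogether,
\begin{equation}\label{eq:run}
\dE'\big[S_{t_1}-S_{t_0}\big]\le H_n\big(-\lambda^2/4+C\omega_n\big),\qquad\omega_n=\begin{cases}1/n&\text{if }n<N,\\ N^{-20}&\text{if }n=N.\end{cases}
\end{equation}
By~\eqref{eq:bern}, we also have the deterministic bound $|S_{t_1}-S_{t_0}|\le C(\log T)H_n^2\le T^{1/10}$.

\step{Step 5: the energy during a wait}
Let $Y'=\big(S_{t_2}-S_{t_1}+c_1\epsilon^2(t_2-t_1)\big)_+$. We apply Lemma~\ref{lem:wait} from the time $t_1-\gamma$. At that time $R\le CT^{1/100}$, and $\dE'[R]\le C$ by~\eqref{eq:mom}. Since $\gamma$ is small, we obtain
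\begin{equation}\label{eq:Yp}
\dE'[Y']\le C,\qquad\dP'\big(Y'>T^{1/10}\big)\le e^{-2T^{1/10}} .
\end{equation}

\step{Step 6: counting the bad rounds}
To each round we attach the variable
\[
\Xi=S_{t_1}-S_{t_0}+\min\big(Y',T^{1/10}\big)+\frac{H_n}{(\log T)^5}\,\ind{\text{bad}}-\frac{H_n}{(\log T)^9}\,\ind{\text{good}} .
\]
We have $|\Xi|\le3T^{1/10}$. Let us check that $\dE'[\Xi]\le0$, using~\eqref{eq:run} and~\eqref{eq:Yp}.
\begin{itemize}
\item If $n<N$, then by~\eqref{eq:lambda}, $\lambda^2/4\ge(8n)^{-1/4}/4$. This exceeds $C/n+(\log T)^{-5}$, since $n_0\le n\le C\sqrt{\log T}$.
\item If $n=N$ and the round is bad, then $\lambda^2/4\ge(\log T)^{-4}/4\ge CN^{-20}+(\log T)^{-5}$.
\item If the round is good, we use $CN^{-20}\le(\log T)^{-9}$.
\end{itemize}
By the Azuma--Hoeffding inequality, the sum of the variables $\Xi$ exceeds $T^{9/10}$ with probability at most $\exp(-cT^{3/5})$. By~\eqref{eq:Yp}, with probability at least $1-e^{-T^{1/10}}$, this does not happen and none of the $Y'$ exceeds $T^{1/10}$.

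On this event, let $\mathcal T$ be the total duration of the waits and of the bad runs. The increments of $S$ telescope. Since $S\ge0$ and $c_1\epsilon^2\ge(\log T)^{-5}$, we get
\[
(\log T)^{-5}\,\mathcal T\le S_0+T^{9/10}+(\log T)^{-9}\,T .
\]
Hence $\mathcal T\le T/8$. The good runs therefore cover at least half of $[T/4,T/2]$. Each of them has length at most $T^{1/100}$, so one of them starts in this interval. We let $s$ be the first starting time of a good round that is at least $T/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $\cM_j$ be the supremum of $\cM(T)$ over $T\le(4/3)^jT_1$. For $\Phi_0\in\cG_T$ we have $R_T\le C(1+T)$. Lemma~\ref{lem:short}, with $p$ large, therefore gives $\cM_0\le\gamma^2/2$.

Suppose that $\cM_j\le1$, and let $(4/3)^jT_1<T\le(4/3)^{j+1}T_1$. By Proposition~\ref{prop:renew} and the strong Markov property,
\[
\cM(T)\le\cM_j+(CT)^qe^{-T^{1/10}}\le\cM_j+\big((4/3)^jT_1\big)^{-5}.
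\]
Since $T_1^{-5}=\gamma^{5/2}$, an induction shows that $\cM(T)\le\gamma^2$ for all $T$.

Now start from $\Phi_0=F$. We apply Lemma~\ref{lem:wait} with the box $w_k=|\hat F(k)|\ind{|k|>n_0}$, whose size is small since $n_0$ is large. It shows that the time $\tau$ has an exponential tail. On the event $\{\tau\le t^{1/4}\}$, for $t$ large and $|k|>\nu(t/2)$,
\[
|\hat\Phi_\tau(k)|\le|\hat F(k)|+t^{1/4}a_k\le|\hat F(k)|+2\sqrt{a_k}\le|k|^{-7/4}.
\]
Thus $\Phi_\tau\in\cG_{t-\tau}$, and
\[
\dE\big[R_t^q\,\ind{\|\Phi_t\|>2\epsilon}\big]\le\gamma^2+(Ct)^q\,\dP(\tau>t^{1/4}).
\]
The last term vanishes as $t\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bias}}\label{sec:expansion}

Let $\theta_t=\Psi_t-\Psi_*=\sum_j\theta_j(t)e_j$, so that $\theta_j'=a_je_j(Z_t)$. We write $\av\cdot$ for time averages over $[0,T]$. We write $o_T(1)$ for a quantity that tends to $0$ in $L^1(\dP)$ as $T\to\infty$, at fixed $\gamma$. By Theorems~\ref{thm:band} and~\ref{thm:gauss}, $\sup_t\dE\|\theta_t\|^4$ is finite when $\gamma$ is small.

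Fix $r\ge1$. Let $\zeta$ be a smooth cutoff function of $\|\theta\|^2$, equal to $1$ for $\|\theta\|\le r$ and to $0$ for $\|\theta\|\ge r+1$. Let $H$ be a polynomial in finitely many $\theta_j$, and let $H'$ be its time derivative. Multiplying~\eqref{eq:ito} by $\zeta H$ and integrating by parts, we get
\begin{equation}\label{eq:av}
\av{H\,(g(X)-\pi_\Phi(g))}=\gamma\av{\zeta\,(H'\chi_\Phi[g]+H\,\partial\chi_\Phi[g])}+O\big(\|g\|_\infty\av{|H|\ind{\|\theta\|>r}}\big)+o_T(1).
\end{equation}

\step{Step 1: concentration}
For $\epsilon\in(0,1)$, let $b=\av{(1+\|\theta\|)^4\ind{\|\theta\|>\epsilon}}$. We claim that
\begin{equation}\label{eq:b}
\limsup_{T\to\infty}\dE[b]=o(\gamma).
\end{equation}
In case (G), this follows from Theorem~\ref{thm:gauss}. In case (B), take $r=1+r_2+\|\Psi_*\|$ and $Q=\frac12\sum_j\theta_j^2/a_j$, so that $Q'=\theta(Z)$. The derivative of $u\mapsto\pi_{F+\Psi_*+u\theta}(\theta)$ is minus a variance. Therefore $\pi_\Phi(\theta)\le0$, and $\pi_\Phi(\theta)\le-c\|\theta\|^2$ when $\|\theta\|\le r$.

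For $p\in\{1,2\}$, apply~\eqref{eq:av} to the stationary process with $H=Q^{p-1}\theta_j$ and $g=e_j$, and sum over $j$. The time derivative of $Q^p$ has zero mean. Using~\eqref{eq:tail}, we obtain
\[
\mu_\gamma\big(\|\theta\|^{2p}\big)\le C\gamma\,\mu_\gamma\big(\|\theta\|^{2p-2}\big)+Ce^{-c/\gamma}.
\]
So $\mu_\gamma(\|\theta\|^4)\le C\gamma^2$, and~\eqref{eq:b} follows from Theorem~\ref{thm:band}.

\step{Step 2: second moments}
From now on $r=1$. Formula~\eqref{eq:av} with $H=1$ gives, for $g\in C^\infty(M)$,
\begin{equation}\label{eq:lln}
\av{g(X)}=\pi_*(g)+O\big(\|g\|_\infty(\epsilon+\gamma+b)\big)+o_T(1).
\end{equation}
For $g\in\cE$ and $\|\theta\|\le1$, we use $\pi_*(g)=\pi_*(\theta)=0$ to expand
\begin{equation}\label{eq:taylor}
\pi_\Phi(g)=-\pi_*(g\theta)+\tfrac12\pi_*(g\theta^2)+O\big(\|g\|_\infty\|\theta\|\,\|\theta\|_2^2\big).
\end{equation}
Set $\mathsf M_{ij}=\av{\theta_i\theta_j}$, $v=\av{\|\theta\|_2^2}$ and $\omega=\epsilon\gamma+\gamma^2+\epsilon v+b$. Set also
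\[
\mathcal R_j=\big\langle|\theta_j|\big(\gamma+\|\theta\|_2^2+(1+\|\theta\|)\ind{\|\theta\|>1}\big)\big\rangle .
\]
Since $\sum_j|\theta_j|\le C\|\theta\|$, we have $\sum_j\mathcal R_j\le C\omega$.

Apply~\eqref{eq:av} with $H=\theta_j$ and $g=e_i$. Replace $\chi_\Phi$ by $\chi$, and use~\eqref{eq:lln} and~\eqref{eq:taylor}. With constants independent of $i$ and $j$, this gives
\begin{equation}\label{eq:second}
\av{\theta_j\,e_i(Z)}=-(\mathsf{CM})_{ij}+\gamma a_j\mathsf G_{ij}+O(\mathcal R_j+a_j\omega)+o_T(1).
\end{equation}
On the other hand, $a_i\av{\theta_je_i(Z)}+a_j\av{\theta_ie_j(Z)}=\av{(\theta_i\theta_j)'}=o_T(1)$. We solve these equations for $\mathsf M$. In case (B), the map $\mathsf M\mapsto\mathsf{ACM}+\mathsf{MCA}$ is invertible, because $\mathsf{AC}$ has positive eigenvalues. In case (G), $\mathsf C$ is the identity and the equations decouple. In both cases,
\begin{equation}\label{eq:M}
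\mathsf M_{ij}=\gamma\Sigma_{ij}+O(\omega)+o_T(1).
\end{equation}

In case (G) we also sum~\eqref{eq:second} over $i=j>J$. The infinite sum is harmless because $\sum_{j>J'}\mathsf M_{jj}\le CJ'^{-2}\av{\|\theta\|^2}$ for every $J'\geq1$. We get
\begin{equation}\label{eq:Mtail}
\sum_{j>J}\mathsf M_{jj}\le C\gamma\sum_{j>J}a_j+C\omega+o_T(1).
\end{equation}
From~\eqref{eq:M} in case (B), and from~\eqref{eq:Mtail} with $J=0$ in case (G), we obtain $v\le C\gamma+C\omega+o_T(1)$. For small $\epsilon$, the term $\epsilon v$ in $\omega$ can be absorbed. By~\eqref{eq:b},
\begin{equation}\label{eq:omega}
\limsup_{T\to\infty}\dE[v]\le C\gamma+o(\gamma),\qquad\limsup_{T\to\infty}\dE[\omega]\le C\epsilon\gamma+o(\gamma).
\end{equation}
Truncating $\theta$ to its first $J$ coordinates changes $\av{\theta^2}$ by at most $2(v\sum_{j>J}\mathsf M_{jj})^{1/2}$ in $L^1(dz)$. Since $\epsilon$ and $J$ are arbitrary, \eqref{eq:M}--\eqref{eq:omega} yield
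\begin{equation}\label{eq:sq}
\limsup_{T\to\infty}\dE\,\big\|\av{\theta^2}-\gamma s\big\|_1=o(\gamma).
\end{equation}

\step{Step 3: the mean}
Let $g\in\cE$ be a trigonometric polynomial. Then $g(Z)$ is the time derivative of a linear function of $\theta$, so that $\av{g(Z)}=o_T(1)$. We use~\eqref{eq:av} with $H=1$, and then~\eqref{eq:lln} and~\eqref{eq:taylor}. This gives
\[
\pi_*\big(g\av\theta\big)=\tfrac12\pi_*\big(g\av{\theta^2}\big)+\gamma\,\pi_*\big(\partial\chi[g]\big)+O(\|g\|_\infty\,\omega)+o_T(1).
\]
Let $\dot\chi_j$ be the derivative of $\chi_\phi[g]$ at $\phi=F+\Psi_*$ in the direction $e_j$. Differentiating~\eqref{eq:poisson} shows that $-L_{F+\Psi_*}\dot\chi_j=-\nabla(e_j\circ\xi)\cdot\nabla\chi[g]$ up to an additive constant. By the symmetry of $L_{F+\Psi_*}$,
\[
\pi_*\big(\partial\chi[g]\big)=\sum_ja_j\,\pi_*(e_j\dot\chi_j)=-\sum_ja_j\,\pi_*\big(\chi[e_j]\,\nabla(e_j\circ\xi)\cdot\nabla\chi[g]\big).
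\]
Comparing with~\eqref{eq:psi1}, we find
\begin{equation}\label{eq:last}
\big|\pi_*\big(g\,(\av\theta-\gamma\Psi_1)\big)\big|\le C\|g\|_\infty\Big(\big\|\av{\theta^2}-\gamma s\big\|_1+\omega\Big)+o_T(1).
\end{equation}

In case (B), let $g$ run over a basis of $\cE$. The theorem then follows from~\eqref{eq:omega} and~\eqref{eq:sq}, by letting $\epsilon\to0$.

In case (G), the image of $\pi_*$ by $\xi$ is $dz$. The $L^1$ norm of a Fej\'er mean of $\av\theta-\gamma\Psi_1$ is a supremum of quantities as in~\eqref{eq:last}, over functions $g$ with $\|g\|_\infty\le2$ in a fixed finite-dimensional space. The term $o_T(1)$ is uniform over such $g$, since it is controlled by a term linear in $g$. The Fej\'er means converge to $\av\theta-\gamma\Psi_1$ in $L^1(\dP\otimes dz)$ uniformly in $T$, because $\dE\|\av\theta\|$ is bounded. We conclude as in case (B). \qed

\end{document}
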